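# Algebras with Operator: When the Campbell–Hausdorff Formula Holds

Claude

*Autonomous unpublished manuscript*

*We prove that, for a projection Π on an associative algebra, log Πe^c is a Lie series in c and Π if and only if Π satisfies one quadratic identity with one free parameter. We determine the varieties in which Khudaverdian's theorem on enveloping algebras holds: by itself for projections, and together with the Campbell–Hausdorff formula for arbitrary operators. For arbitrary operators, no finite number of terms decides whether the series is a Lie series.*

## 1. Introduction

The classical Campbell–Hausdorff formula (CH formula) says that

$$\log e^ae^b=a+b+\tfrac12[a,b]+\dots \tag{1.1}$$

is a Lie series in $a$ and $b$.

By an *algebra with operator* we mean an associative algebra $A$ with unity, together with a linear operator $\Pi$ such that $\Pi1=1$. Khudaverdian [1] studied the algebras with operator in which

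$$\Pi(a\,\Pi b)=\Pi(ab),\qquad \Pi((\Pi a)\,b)=\Pi a\,\Pi b. \tag{1.2}$$

He proved two theorems about them. First, $\log\Pi e^ae^b$ belongs to the Lie algebra $\mathcal G_\Pi(a,b)$ generated by $a$, $b$ and the operator $\Pi$. Second, the universal enveloping algebras in this class are the ordinary ones. At the end of [1] he asked how far these theorems depend on (1.2). This paper answers that question completely for projections. For arbitrary operators it determines when the two theorems hold together.

Write

$$\kappa(c)=\log\Pi e^c=\kappa_1(c)+\kappa_2(c)+\dots, \tag{1.3}$$

where $\kappa_n$ is homogeneous of degree $n$. Thus $\kappa_1(c)=\Pi c$ and $2\kappa_2(c)=\Pi(c^2)-(\Pi c)^2$.

A *Lie $\Pi$-polynomial* is an expression built from variables by linear operations, commutators and $\Pi$. We say that *the CH formula holds* in an algebra, or in a variety, if there are homogeneous Lie $\Pi$-polynomials $Z_n$ of degree $n$ such that $\kappa_n(c)=Z_n(c)$ identically. By (1.1), $\log\Pi e^ae^b$ is then a Lie series as well. For a variety, passing to the free algebra shows that this is exactly the conclusion of the first theorem of [1].

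**Theorem 1.** *Let $\Pi^2=\Pi$. The following are equivalent.*

(a) *The CH formula holds in $(A,\Pi)$.*

(b) *The single term $\kappa_2$ is given by a homogeneous Lie $\Pi$-polynomial of degree two.*

(c) *There is a scalar $\alpha$ such that*

$$\Pi(x^2)=(\Pi x)^2+\alpha\,\Pi[x,\Pi x]\qquad\text{for all }x\in A. \tag{1.4}$$

*In this case the series is determined recursively by*

$$d\kappa_c(c)=h(\operatorname{ad}\kappa(c))\,\Pi c+\frac\alpha2\Big(d\kappa_c([c,\Pi c])+d\kappa_{\kappa(c)}([c,\kappa(c)])\Big), \tag{1.5}$$

*where $h(z)=\frac z2\coth\frac z2$ and $d\kappa_v$ is the differential of $\kappa$ at $v$.*

The terms of degree at most three in (1.5) give

$$\kappa(c)=\Pi c+\frac\alpha2\Pi[c,\Pi c]+\frac{\alpha^2}6\Pi[c,\Pi[c,\Pi c]]+\frac{\alpha^2}6\Pi[\Pi c,[\Pi c,c]]+\frac{\alpha^2}{12}\Pi[\Pi c,\Pi[c,\Pi c]]+\dots$$

For $\alpha=1$ this is the expansion in [1], where the last coefficient is misprinted as $1/6$.

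Substituting $x=b+k$ shows that (1.4) is equivalent to the following conditions, for all $b\in\operatorname{Im}\Pi$ and $k\in\operatorname{Ker}\Pi$:

$$b^2\in\operatorname{Im}\Pi,\qquad k^2\in\operatorname{Ker}\Pi,\qquad(1+\alpha)\,bk+(1-\alpha)\,kb\in\operatorname{Ker}\Pi. \tag{1.6}$$

**Example 1.** Conditions (1.2) say that $\Pi$ is a projection whose image is a subalgebra and whose kernel is a left ideal. They imply (1.6) with $\alpha=1$. The *mirror conditions*, that is, (1.2) in the opposite algebra, give $\alpha=-1$.

**Example 2.** Fix any $\alpha$. Let $C=\Bbbk[s]$, and make $W=C\oplus C$ a $C$-bimodule by

$$f\cdot(g_0,g_1)=(fg_0,\,fg_1+\tfrac12f'g_0),\qquad(g_0,g_1)\cdot f=(fg_0,\,fg_1-\tfrac12f'g_0).$$

Let $A=C\oplus W$ with $W^2=0$. Let $\Pi$ be the identity on $C$, and put

$$\Pi(g_0,g_1)=\big(g_0-(1+\tfrac\alpha2\partial_s)^{-1}g_1,\ 0\big).$$

The image and the kernel are closed under squaring. The kernel consists of the elements $k_g=(g,\,g+\frac\alpha2g')$, and $(1+\alpha)fk_g+(1-\alpha)k_gf=2k_{fg}$. Hence (1.6) holds.

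For $c=s+(0,1)$ we have $e^{tc}=e^{ts}+(0,te^{ts})$, and therefore

$$\kappa(tc)=ts-\Big(\frac t{1+\alpha t/2},\,0\Big).$$

So for $\alpha\ne0$ no term of the series vanishes. Since $\Pi[c,\Pi c]=(1,0)\neq0$, identity (1.4) holds for just one value of $\alpha$. The image of $\Pi$ is not even a Lie subalgebra, because $[s,(1,0)]=(0,1)$.

Before the proofs we recall the earlier approaches. The proof in [1] uses the comultiplication of an enveloping algebra and its primitive elements. A note in [1] gives a second proof, by factoring $e^c=e^be^k$ with $b\in\operatorname{Im}\Pi$ and $k\in\operatorname{Ker}\Pi$. Ebrahimi-Fard, Guo and Manchon [3] established this factorization for every projection. Their theorem also yields the sufficiency of (1.4) for $\alpha=\pm1$. For $\alpha=0$ sufficiency is immediate, since $\Pi$ then preserves powers. We know of no such reduction for other $\alpha$.

An operator satisfying (1.2) is an idempotent Rota–Baxter operator, and the subject has since developed in that direction. Goncharov [4] extended every Rota–Baxter operator of weight one on a Lie algebra to a coalgebra map of the enveloping algebra. The corresponding logarithm is a Lie series on Lie elements, expressed through the post-Lie Magnus expansion [5, 6]. These results give sufficient conditions, and they do not cover Example 2, since the image of a Rota–Baxter operator is a subalgebra. Work on Rota's classification of operator identities [7, 8] selects identities by other criteria.

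In Section 2 we prove Theorem 1, using a lemma that also covers the Rota–Baxter case. In Section 3 we classify the varieties in which the enveloping theorem holds (Theorems 2 and 3). Section 4 applies Theorem 1 to non-associative algebras and to orderings of differential operators. In Section 5 we show that for general operators no criterion like Theorem 1(b) exists, in any degree (Theorem 4).

The ground field $\Bbbk$ has characteristic zero. Series such as (1.3) are formal: one replaces $c$ by $tc$ and works in $A[[t]]$. We write $a\circ b=ab+ba$.

## 2. CH$_\alpha$-algebras

Call $(A,\Pi)$ a *CH$_\alpha$-algebra* if $\Pi$ is a projection satisfying (1.4). These algebras form a variety $\mathcal V_\alpha$. Theorem 1, applied to free algebras, and Example 2 give the following.

**Corollary 1.** *The maximal varieties of algebras with a projection in which the CH formula holds are exactly the $\mathcal V_\alpha$, $\alpha\in\Bbbk$. They are pairwise distinct, and the variety (1.2) is properly contained in $\mathcal V_1$.*

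In the following lemma $\Pi$ need not be a projection.

**Lemma 1.** *Let $\mathcal G\subset A$ be a $\Pi$-stable Lie subalgebra. Let $E=\Pi^p$, $p\ge0$, satisfy $\Pi E=\Pi$. Suppose that $Q,S,T:\mathcal G\to\mathcal G$ are linear maps such that, for all $y\in\mathcal G$ and $a\in A$,*

$$\Pi(y\circ a)=\Pi y\circ\Pi a+\Pi[Qy,a]+\Pi[Sy,Ea]+[Ty,\Pi a]. \tag{2.1}$$

*For $c\in\mathcal G$ let $w$ be the result of applying $\kappa$ to $c$ successively $p$ times. Then*

$$d\kappa_c(c)=h(\operatorname{ad}\kappa(c))\Pi c+\tfrac12\Big(d\kappa_c([Qc,c])+d\kappa_w([Sc,w])+[Tc,\kappa(c)]\Big), \tag{2.2}$$

*and $\kappa_n(\mathcal G)\subset\mathcal G$ for all $n$. If $\mathcal G=A$ and $Q,S,T$ are polynomials in $\Pi$, then the CH formula holds, with $Z_n$ depending only on $p$ and these polynomials.*

We first deduce Theorem 1 from the lemma. The implication (a)⇒(b) is trivial.

Assume (b). Since $\Pi^2=\Pi$, every Lie $\Pi$-polynomial of degree two in $x$ is a combination of $\Pi[x,\Pi x]$ and $(1-\Pi)[x,\Pi x]$. Thus

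$$\Pi(x^2)-(\Pi x)^2=\alpha\Pi[x,\Pi x]+\beta(1-\Pi)[x,\Pi x].$$

Replacing $x$ by $\Pi x$ shows that $(\Pi x)^2\in\operatorname{Im}\Pi$. Applying $1-\Pi$ to the displayed identity now shows that its last term vanishes. This is (c).

For (c)⇒(a), consider the more general identities

$$\Pi E=\Pi,\qquad\Pi(x^2)=(\Pi x)^2+\alpha\Pi[x,Ex],\qquad\text{where }E=\Pi^p. \tag{2.3}$$

Linearizing the second one gives (2.1) with $\mathcal G=A$, $Q=-\alpha E$, $S=\alpha$, $T=0$. So *(2.3) implies the CH formula*. For $p=1$, equation (2.2) becomes (1.5). Theorem 1 follows.

We now prove the lemma. The method is to write a differential equation for the logarithm, as in the work of Hausdorff and Magnus [9].

For $u\in tA[[t]]$ let $D_u$ be the differential of the exponential at $u$:

$$D_u(v)=e^{u/2}\,\Big(\frac{\sinh(\operatorname{ad}u/2)}{\operatorname{ad}u/2}\,v\Big)\,e^{u/2}.$$

This operator is invertible. We use three identities:

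$$\tfrac12\,v\circ e^u=D_u\big(h(\operatorname{ad}u)v\big),\qquad[v,e^u]=D_u([v,u]),\qquad\Pi D_u(v)=D_{\kappa(u)}\big(d\kappa_u(v)\big). \tag{2.4}$$

The first holds because $\frac12v\circ e^u=e^{u/2}(\cosh(\operatorname{ad}u/2)v)e^{u/2}$. The second holds because $\operatorname{ad}v$ is a derivation. The third is the differential of $\Pi e^u=e^{\kappa(u)}$.

Write $c$ for $tc$, and put $u=\kappa(c)$. Then $\Pi e^c=e^u$ and $Ee^c=e^w$. The relation $\Pi E=\Pi$ gives $\kappa(w)=u$. Substitute $y=c$ and $a=e^c$ in (2.1). By (2.4), the five terms are

$$\begin{aligned}\Pi(c\circ e^c)&=2D_u\big(d\kappa_c(c)\big),&\Pi c\circ e^u&=2D_u\big(h(\operatorname{ad}u)\Pi c\big),\\ \Pi[Qc,e^c]&=D_u\big(d\kappa_c([Qc,c])\big),&\Pi[Sc,e^w]&=D_u\big(d\kappa_w([Sc,w])\big),\\ [Tc,e^u]&=D_u([Tc,u]).\end{aligned}$$

All five are values of the same operator $D_u$. Cancelling it gives (2.2).

The degree $n$ part of the left side of (2.2) is $n\kappa_n(c)$. The degree $j$ part of $w$ involves only $\kappa_1,\dots,\kappa_j$, and each term on the right contains one additional factor $c$ besides the arguments of the $\kappa_m$. Hence the degree $n$ part of the right side is built from $c$ using $\Pi,Q,S,T$, commutators, and polarizations of the $\kappa_m$ with $m<n$.

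If $\kappa_m$ preserves $\mathcal G$, so does its polarization. If $\kappa_m$ is a Lie $\Pi$-polynomial, so is its polarization. Both remaining assertions follow by induction on $n$. ∎

**Remark.** Goncharov's extension $\mathcal R$ of a Rota–Baxter operator $R$ on $\mathcal G$ satisfies $\mathcal R(ya)=Ry\,\mathcal Ra-\mathcal R[Ry,a]$ for $y\in\mathcal G$, $a\in U(\mathcal G)$ [4, 5]. This is (2.1) with $Q=-2R-1$, $S=0$, $T=R$. So Lemma 1 also contains the fact, used in [5], that $\log\mathcal Re^c$ is a Lie series for $c\in\mathcal G$.

## 3. Enveloping algebras

Let $\mathcal V$ be a variety of algebras with operator. We assume that it contains a non-zero algebra, and hence contains $(\Bbbk,\mathrm{id})$. Let $F$ be its free algebra on a set $X$, and let $\mathcal L=\mathcal G_\Pi(X)\subset F$. Both are graded by the degrees in the generators. A *Lie $\mathcal V$-algebra* is a Lie algebra with operator $(\mathcal G,M)$ which is a quotient of some $(\mathcal L,\Pi)$.

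We say that *the enveloping theorem holds in $\mathcal V$* if, for every such $(\mathcal G,M)$, the operator $M$ extends to the ordinary enveloping algebra $U(\mathcal G)$ so that:

- $U(\mathcal G)$ belongs to $\mathcal V$;
- every morphism of Lie algebras with operator from $\mathcal G$ to an algebra of $\mathcal V$ extends to a morphism of algebras with operator on $U(\mathcal G)$.

For the variety (1.2) this is Theorem 2 of [1]. Taking $\mathcal G=\mathcal L$, it implies $F=U(\mathcal L)$.

We use two standard facts [2]. Symmetrization identifies $S(\mathcal G)$ with $U(\mathcal G)$; in particular, $U(\mathcal G)$ is spanned by powers of elements of $\mathcal G$. The primitive elements for the comultiplication $\delta$ of $U(\mathcal G)$ are exactly the elements of $\mathcal G$.

A *monomial* is an expression built from the variables and $1$ by multiplication and $\Pi$. We call $\mathcal V$ *monomial* if it is defined by identities $m=m'$ between multilinear monomials in the same variables. Tensor products carry the operator $\Pi\otimes\Pi$.

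**Theorem 2.** *For any variety $\mathcal V$ of algebras with operator the following are equivalent.*

(a) *Both the CH formula and the enveloping theorem hold in $\mathcal V$.*

(b) *$\mathcal V$ is closed under tensor products, and $\kappa_2$ is given by a Lie $\Pi$-polynomial.*

(c) *$\mathcal V$ is monomial, and one of the following holds:*

(i) *$\Pi$ is an endomorphism, or an anti-endomorphism;*

(ii) *for some $p\ge1$ the operator $E=\Pi^p$ satisfies (1.2) or the mirror conditions, and $\Pi=\varphi E$, where $\varphi$ is an automorphism or anti-automorphism of $\operatorname{Im}E$ with $\varphi^p=\mathrm{id}$.*

*The number $p$ and the choices among these alternatives are the same for all algebras of $\mathcal V$.*

**Theorem 3.** *Suppose $\Pi^2=\Pi$ in $\mathcal V$. The enveloping theorem holds in $\mathcal V$ if and only if one of the following holds:*

(i) *$\mathcal V$ is monomial and satisfies (1.2) or the mirror conditions;*

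(ii) *$\sigma=2\Pi-1$ is an automorphism throughout $\mathcal V$, or an anti-automorphism throughout $\mathcal V$, and $\mathcal V$ is monomial with respect to $\sigma$.*

**Lemma 2.** *A variety is closed under tensor products if and only if it is monomial. In this case the distinct elements of $F$ represented by monomials form a basis of $F$.*

The lemma is proved at the end of the section.

**Proof of Theorem 2.**

(a)⇒(b). Take $X$ infinite. We have $F=U(\mathcal L)$. For $y\in\mathcal L$, both $e^{ty}$ and $\Pi e^{ty}=e^{\kappa(ty)}$ are group-like. Thus $\delta\Pi e^{ty}=(\Pi\otimes\Pi)\delta e^{ty}$. Since powers span $F$, the map $\delta$ is a morphism of algebras with operator.

Let $A,B\in\mathcal V$, and take finitely many $a_i\in A$ and $b_i\in B$. Choose distinct generators $y_i,z_i\in X$. Choose morphisms $\theta:F\to A$ and $\eta:F\to B$ with

$$\theta y_i=a_i,\quad\theta z_i=0,\qquad\eta y_i=0,\quad\eta z_i=b_i.$$

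The image of $(\theta\otimes\eta)\delta$ belongs to $\mathcal V$ and contains all $a_i\otimes1$ and $1\otimes b_i$. So every finite subset of $A\otimes B$ lies in a subalgebra belonging to $\mathcal V$. Hence $A\otimes B\in\mathcal V$.

(b)⇒(c). By Lemma 2, $\mathcal V$ is monomial. We may assume $\Pi\ne\mathrm{id}$. In $F$ we have

$$\Pi(x^2)-(\Pi x)^2=\sum_{r,\ i<j}c_{rij}\,\Pi^r[\Pi^ix,\Pi^jx]. \tag{3.1}$$

Under the substitution $x\mapsto1+x$, the monomial $\Pi^r(\Pi^ix\,\Pi^jx)$ acquires the linear part $\Pi^{r+i}x+\Pi^{r+j}x$. Call the monomial *balanced* if this linear part is $2\Pi x$. This is a property of the element of $F$. By Lemma 2, it means that $\Pi^{r+i}=\Pi^{r+j}=\Pi$.

Both monomials on the left of (3.1) are balanced. The two monomials in each commutator are either both balanced or both unbalanced. By Lemma 2 we may therefore delete all unbalanced commutators from (3.1).

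Suppose that a commutator remains. Then $r+j>r+i\ge1$, so there is a least $p\ge1$ with $\Pi^{p+1}=\Pi$. The positive powers of $\Pi$ are then periodic with exact period $p$. Put $E=\Pi^p$, so that $E^2=E$ and $\Pi E=\Pi$. Every balanced commutator has $i\equiv j\pmod p$. It vanishes if $i\ge1$, and it equals $\Pi[x,Ex]$ if $i=0$.

Thus either $\Pi(x^2)=(\Pi x)^2$, or

$$\Pi(x^2)-(\Pi x)^2=\alpha\big(\Pi(x\,Ex)-\Pi((Ex)\,x)\big)\ne0.$$

In the second case Lemma 2 forces $\alpha=\pm1$. Passing to opposite algebras if necessary, we may take $\alpha=1$. Then

$$\Pi(x^2)=\Pi(x\,Ex),\qquad\Pi((Ex)\,x)=(\Pi x)^2. \tag{3.2}$$

An equality $m(x,x)=m'(x,x)$ of quadratic monomials linearizes to

$$m(a,b)+m(b,a)=m'(a,b)+m'(b,a).$$

By Lemma 2, either $m(a,b)=m'(a,b)$ identically or $m(a,b)=m'(b,a)$ identically. Hence $\Pi(x^2)=(\Pi x)^2$ gives (i).

Likewise, the first identity in (3.2) gives $\Pi(ab)=\Pi(a\,Eb)$ or $\Pi(ab)=\Pi(b\,Ea)$. Using the latter twice gives $\Pi(ab)=\Pi(Ea\,Eb)$, which implies the former. So $\Pi(ab)=\Pi(a\,Eb)$ in both cases. Applying $\Pi^{p-1}$, we obtain $E(ab)=E(a\,Eb)$.

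The second identity in (3.2) says that $\Pi((Ea)\,b)$ equals $\Pi a\,\Pi b$ identically or $\Pi b\,\Pi a$ identically. Therefore $B=\operatorname{Im}\Pi=\operatorname{Im}E$ is a subalgebra, and $\varphi=\Pi|_B$ is an automorphism or anti-automorphism with $\varphi^p=\mathrm{id}$. Finally, $\Pi=\varphi E$ and $E((Ea)\,b)=E(Ea\,Eb)=Ea\,Eb$. This is (ii).

(c)⇒(a). In case (i), the identities (2.3) hold with $p=0$ and $\alpha=0$. In case (ii) we have $E(x^2)-(Ex)^2=\pm E[x,Ex]$, and applying $\varphi$ gives (2.3) with $\alpha=\pm1$. So the CH formula holds in $\mathcal V$, say $\kappa=Z=\sum Z_n$.

We next show that the natural map $\rho:U(\mathcal L)\to F$ is bijective. Its image is spanned by the powers of elements $y\in\mathcal L$. The formula $\Pi e^{ty}=e^{Z(ty)}$ shows that this image is $\Pi$-stable. It contains $X$, so $\rho$ is surjective.

For injectivity we use the comultiplication, as in [1]. By Lemma 2 there is a morphism $\Delta:F\to F\otimes F$ with $\Delta x=x\otimes1+1\otimes x$ for $x\in X$. Since $\Pi1=1$, the same formula holds on $\mathcal L$. Thus $\Delta\rho=(\rho\otimes\rho)\delta$.

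Suppose that $z\ne0$ is an element of $\operatorname{Ker}\rho$ of least degree $n$ in the standard filtration $U_0\subset U_1\subset\cdots$ of $U(\mathcal L)$. Then $n\ge1$. The element $\delta z-z\otimes1-1\otimes z$ lies in $U_{n-1}\otimes U_{n-1}$, where $\rho\otimes\rho$ is injective. It is killed by $\rho\otimes\rho$, so it is zero. Hence $z\in\mathcal L$. This is impossible, since $\rho$ is the inclusion on $\mathcal L$.

Now let $(\mathcal G,M)$ be a quotient of $(\mathcal L,\Pi)$. Define $\Pi$ on $U(\mathcal G)$ by

$$\Pi e^{ty}=\exp Z(ty),\qquad y\in\mathcal G, \tag{3.3}$$

where $Z$ is evaluated using $M$. The coefficient of $t^n$ on the right is a homogeneous polynomial map of degree $n$ in $y$. It therefore defines a linear map on $S^n(\mathcal G)$, and (3.3) is well defined. It extends $M$.

The surjection $F=U(\mathcal L)\to U(\mathcal G)$ commutes with $\Pi$ on all $e^{ty}$, hence everywhere. So $U(\mathcal G)\in\mathcal V$. For the same reason, the ordinary extension to $U(\mathcal G)$ of any morphism $\mathcal G\to A$, with $A\in\mathcal V$, commutes with $\Pi$. ∎

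**Proof of Theorem 3.** Sufficiency follows from Theorem 2, applied to $\Pi$ or to $\sigma$. The enveloping theorem is the same statement for these two operators.

For necessity we may assume $\Pi\ne\mathrm{id}$; otherwise Theorem 2 applies directly. Take $X=\{x\}$ and put $b=\Pi x$, $k=x-b\ne0$. Since $F=U(\mathcal L)$, there is an identity

$$\Pi(x^2)=a_1b^2+a_2\,b\circ k+a_3k^2+\alpha\Pi[k,b]+\beta(1-\Pi)[k,b].$$

We may substitute arbitrary $b\in\operatorname{Im}\Pi$ and $k\in\operatorname{Ker}\Pi$ and separate the homogeneous components. Setting $b=1$ gives $a_1=1$ and $a_2=0$. Applying $1-\Pi$ to the mixed component shows that the $\beta$-term vanishes. We obtain

$$\Pi(b^2)=b^2,\qquad\Pi(k^2)=a_3k^2,\qquad\Pi(b\circ k)=\alpha\Pi[k,b]. \tag{3.4}$$

In $U(\mathcal L)$ we have $k^2\ne0$, so $a_3$ is $0$ or $1$.

If $a_3=0$, then (1.4) holds. Theorems 1 and 2 now give (i). Indeed, in case (ii) of Theorem 2 we have $E=\Pi$. An idempotent endomorphism satisfies (1.2). An idempotent anti-endomorphism has commutative image and is an endomorphism.

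Let $a_3=1$. Put $u=\Pi[k,b]$, so that $b\circ k=\alpha u+v$ with $v\in\operatorname{Ker}\Pi$. In any associative algebra,

$$k\circ(k\circ b)=(k\circ k)\circ b-[k,[k,b]].$$

By (3.4) and its linearizations, $k\circ v$ and $(k\circ k)\circ b$ lie in $\operatorname{Im}\Pi$. Hence

$$\alpha(1-\Pi)(k\circ u)=-(1-\Pi)[k,[k,b]].$$

Also $\Pi(k\circ u)=\alpha\Pi[k,u]$ by (3.4). It follows that $k\circ(\alpha u)\in\mathcal L$. In $U(\mathcal L)$ the symmetrized product of two non-zero elements of $\mathcal L$ never lies in $\mathcal L$. Therefore $\alpha u=0$.

Now (3.4) gives $\sigma(x^2)=b^2+k^2-b\circ k=(\sigma x)^2$. By (2.3) the CH formula holds for $\sigma$, so Theorem 2 applies to $\sigma$. Since $\sigma$ is invertible, any idempotent power of it is the identity. This gives (ii). ∎

**Proof of Lemma 2.** Monomials satisfy

$$m(a_1\otimes b_1,\dots)=m(a_1,\dots)\otimes m(b_1,\dots).$$

So multilinear monomial identities pass to tensor products.

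Conversely, suppose that $\mathcal V$ is closed under tensor products. Then $x\mapsto x\otimes x$, $x\in X$, extends to a morphism $F\to F\otimes F$, which sends each monomial $m$ to $m\otimes m$. No monomial is zero, as one sees by sending all generators to $1\in\Bbbk$.

We use the usual argument for group-like elements. If $m=\sum\lambda_im_i$ with the $m_i$ linearly independent, then

$$\sum\lambda_i\lambda_j\,m_i\otimes m_j=\sum\lambda_i\,m_i\otimes m_i.$$

This forces $m$ to be one of the $m_i$. Hence distinct monomials are independent, and they clearly span $F$. Every multilinear identity of $\mathcal V$ is therefore a linear combination of valid identities $m=m'$. In characteristic zero the multilinear identities define the variety. ∎

## 4. Application

In [1] the CH formula was applied to a partition function $e^{T}e^f$, where $T$ is an operator acting on a function $e^f$. The Lie form of its logarithm expresses the connectedness of Feynman graphs. Theorem 1 shows how far the two ingredients of this construction can be varied.

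First replace the algebra of functions by an arbitrary algebra $\mathcal B$ with unity, not necessarily associative. Let $L_b$ denote left multiplication by $b$. On $A=\operatorname{End}\mathcal B$ define the projection $\Pi a=L_{a(1)}$.

**Corollary 2.** *The CH formula holds in $(\operatorname{End}\mathcal B,\Pi)$ if and only if $\mathcal B$ is left alternative, that is, $b(bx)=(bb)x$.*

Indeed, $\operatorname{Ker}\Pi$ is a left ideal, so the last two conditions of (1.6) hold with $\alpha=1$. The first condition does not involve $\alpha$, and it says $L_b^2=L_{bb}$.

Put $e^f=e^{L_f}(1)$. In a left alternative algebra we obtain, for every linear operator $T$,

$$e^T(e^f)=e^z,\qquad z=Z\big(\log e^Te^{L_f}\big)(1),$$

with the same Lie series $Z$ as in [1]. This covers functions with values in the octonions, for which (1.2) fails. The special case $T=L_g$ is a non-associative CH formula; for formulas of that kind in general algebras, see [10].

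Next vary the ordering of the operators. For scalars with $\mu+\nu=1$, consider the $\mu$-ordered product of symbols on $\Bbbk[q,\xi,\hbar]$:

$$f*g=\sum_{i,j\ge0}\frac{(\mu\hbar)^i(-\nu\hbar)^j}{i!\,j!}\,\partial_\xi^i\partial_q^jf\cdot\partial_q^i\partial_\xi^jg.$$

Let $\Pi f=f|_{\xi=0}$ be the part of order zero.

**Corollary 3.** *The CH formula holds in this algebra exactly for $\mu=0$ and $\mu=1$. Modulo $\hbar^2$ it holds for every $\mu$, with $\alpha=2\mu-1$.*

For $\mu=1$ we have (1.2), and for $\mu=0$ the mirror conditions. For other $\mu$, the element $k=q\xi\in\operatorname{Ker}\Pi$ satisfies $\Pi(k*k)=-\mu\nu\hbar^2\ne0$, which contradicts (1.6).

Modulo $\hbar^2$ both the image and the kernel are subalgebras. For $b\in\operatorname{Im}\Pi$ and $k\in\operatorname{Ker}\Pi$,

$$\Pi(k*b)=\mu\hbar\,\partial_qb\;\Pi\partial_\xi k,\qquad\Pi(b*k)=-\nu\hbar\,\partial_qb\;\Pi\partial_\xi k.$$

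This gives (1.6) with $\alpha=2\mu-1$. So in this example $\alpha$ is the ordering parameter.

## 5. Discussions

In Theorems 1 and 2 the quadratic term decides the CH formula. One might expect that for a general operator some fixed number of terms would suffice. This is false.

**Theorem 4.** *For every $N\ge2$ there is an algebra with operator, of dimension $(N+3)2^N$, in which $\kappa_1,\dots,\kappa_N$ are given by homogeneous Lie $\Pi$-polynomials, but $\kappa_{N+1}(c)\notin\mathcal G_\Pi(c)$ for some $c$.*

**Proof.** Let $C=\Bbbk[z_1,\dots,z_N]/(z_1^2,\dots,z_N^2)$, with its basis of monomials $z_I$, $I\subset\{1,\dots,N\}$. Let $\lambda_1,\dots,\lambda_N$ be distinct primes, and let $\varphi$ be the automorphism $z_i\mapsto\lambda_iz_i$. Its eigenvalues $\lambda_I=\prod_{i\in I}\lambda_i$ are distinct. Let $\tau_j$ be the endomorphism of $C$ which fixes $z_j$ and kills the other generators.

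Let $W$ be the free left $C$-module on $e_-,e_1,\dots,e_N,e_+$. Make it a bimodule by

$$e_\pm f=fe_\pm,\qquad e_jf=\tau_j(f)e_j.$$

Put $A=C\oplus W$ with $W^2=0$. Let $\Pi$ equal $\varphi$ on $C$. On $W$ let it equal the operator $\psi$ given by

$$\psi(ge_-)=\varphi(g)\sum_je_j+\varphi^2(g)e_+,\qquad\psi(ge_j)=\varphi(g)e_+,\qquad\psi(ge_+)=0.$$

Write $c=f+m$, where $m\in W$ and $f=\sum f_I$ with $f_I\in\Bbbk z_I$. The operator $\psi$ is nilpotent and the $\lambda_I$ are distinct and non-zero. Hence $m$ and each $f_I$ are obtained from $c$ by applying fixed polynomials in $\Pi$.

Let $T_f$ denote $\operatorname{ad}f$ on $W$. It kills $Ce_\pm$ and multiplies $Ce_j$ by $f-\tau_jf$. Define $\psi_0(ge_-)=\varphi^2(g)e_+$, and let $\psi_0$ vanish on the other summands. Then $\psi_0T_f=0$, $T_f\psi_0=0$, and

$$\psi(gm)=\varphi(g)\psi m+(\varphi^2g-\varphi g)\psi_0m\qquad(g\in C).$$

Put $\gamma(z)=(1-e^{-z})/z$. Since $W^2=0$, we have $e^{f+m}=e^f+e^f\gamma(T_f)m$. Applying $\Pi$ and taking the logarithm gives

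$$\kappa(c)=\varphi f+\gamma(T_{\varphi f})^{-1}\psi\,\gamma(T_f)m+\big(e^{\varphi^2f-\varphi f}-1\big)\psi_0m. \tag{5.1}$$

The first two terms are Lie series in $c$ and $\Pi$. For $n\ge1$, the degree $n+1$ part of the last term is

$$r_n=\frac1{n!}\Big(\sum_{I\ne\varnothing}(\lambda_I^2-\lambda_I)f_I\Big)^n\psi_0m.$$

For non-empty $I$, the element $(1-\tau_j)f_I$ is zero if $I=\{j\}$, and equals $f_I$ otherwise. Consequently, for non-empty $I_1,\dots,I_n$,

$$\psi\,T_{f_{I_1}}\cdots T_{f_{I_n}}\psi m=\ell\,\lambda_{I_1}\cdots\lambda_{I_n}\,f_{I_1}\cdots f_{I_n}\,\psi_0m, \tag{5.2}$$

where $\ell$ is the number of indices $j$ such that $\{j\}$ is not among $I_1,\dots,I_n$. The left side of (5.2) is a Lie $\Pi$-polynomial in $c$. If $n<N$, then $\ell\ge N-n>0$. So $r_n$ is a Lie $\Pi$-polynomial for $n<N$, and the same is true of $\kappa_1,\dots,\kappa_N$.

Now take $c=z_1+\dots+z_N+e_-$. Then

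$$r_N=\prod_i(\lambda_i^2-\lambda_i)\;z_1\cdots z_N\,e_+\ne0.$$

Let $C_j$ be the span of the monomials not containing $z_j$. The subspace

$$H=\sum_i\Bbbk z_i+\Bbbk e_-+\sum_jC_je_j+\sum_jC_je_+$$

is a $\Pi$-stable Lie subalgebra containing $c$. It contains all terms of the Lie part of (5.1), but it does not contain $r_N$. Hence $\kappa_{N+1}(c)\notin H\supset\mathcal G_\Pi(c)$. ∎

For projections, then, the two theorems of [1] are independent. The CH formula holds in every $\mathcal V_\alpha$, while the enveloping theorem fails in each of them, by Theorem 3 and Example 2. The enveloping theorem holds for algebras with an involutive automorphism $\sigma$ and $\Pi=(1+\sigma)/2$. The CH formula fails there, because squares of odd elements are even. Requiring both theorems brings one back to (1.2) or its mirror.

For operators that are not projections, we have not classified the varieties satisfying only one of the two theorems. Theorem 4 limits the form that such a classification can take for the CH formula. It would be interesting to know whether the number of terms needed is bounded in terms of the degree of the minimal polynomial of $\Pi$.
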